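\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\ccc}[1]{{\overline{#1}^{\rm c}}}
\newcommand{\limm}[1]{\lim\nolimits_{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A local form of the rational Hilbert--Mumford Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a linear algebraic group $G$, not necessarily reductive, act on a variety,
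not necessarily affine, over an arbitrary field $k$. Call a $G(k)$-orbit
balanced if the split tori of its stabilizer centralize the split unipotent
radical of the stabilizer. We prove that the cocharacter-closure of any orbit
contains only finitely many balanced orbits, and that each of them is reached
along a single cocharacter. If the split unipotent radical is trivial, the
cocharacter-closure may be replaced by the closure under formal arcs. Both
conditions on the stabilizer are best possible. The cocharacter-closed orbits
in the rational Hilbert--Mumford Theorem of Bate, Herpel, Martin and R\"ohrle
satisfy both conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Suppose that a linear algebraic group $G$ acts on a variety $X$, and that $w$
lies in the closure of the orbit of $v$. Does some cocharacter of $G$ carry $v$
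into the orbit of $w$? Over an algebraically closed field, the Hilbert--Mumford
Theorem says yes when $G$ is reductive, $X$ is affine and the orbit of $w$ is
closed \cite[Thm.~1.4]{Kempf}. For other orbits the answer can be no
\cite[II, Rem.~4.6]{Kraft}.

Bate, Herpel, Martin and R\"ohrle \cite{BHMR}, building on \cite{BMRT}, gave a
version of this theorem over an arbitrary field $k$. Let $G$, $X$ and the
action be defined over $k$, and write $Y_k(G)$ for the set of $k$-cocharacters.
Part (a) below is their terminology.

\begin{defn}
Let $v,w\in X(k)$.

(a) The orbit $G(k)\cdot w$ is \emph{$1$-accessible} from $G(k)\cdot v$ if it
contains $\lim_{a\to0}\lambda(a)\cdot v$ for some $\lambda\in Y_k(G)$. It is
\emph{$n$-accessible} if it is reached in $n$ such steps. The
\emph{cocharacter-closure} $\ccc{G(k)\cdot v}$ is the union of the orbits that
are $n$-accessible for some $n$. An orbit equal to its cocharacter-closure is
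\emph{cocharacter-closed}.

(b) The point $w$ is a \emph{degeneration} of $v$ if there is $g\in G(k((t)))$
such that $g\cdot v$ lies in $X(k[[t]])$ and specializes to $w$ at $t=0$.
\end{defn}

For algebraically closed $k$, the degenerations of $v$ are the points of the
Zariski closure of $G\cdot v$.

The rational Hilbert--Mumford Theorem \cite[Thm.~1.3]{BHMR} states that if $G$
is reductive and $X$ is affine, then $\ccc{G(k)\cdot v}$ contains exactly one
cocharacter-closed orbit, and this orbit is $1$-accessible from $G(k)\cdot v$.
Other orbits in $\ccc{G(k)\cdot v}$ can need more than one step
\cite[Ex.~11.2]{BHMR}.

We show that the three hypotheses---that $G$ is reductive, that $X$ is affine
and that the target orbit is cocharacter-closed---can be replaced by one
condition on the stabilizer of the target, and we find the weakest such
condition. For $w\in X(k)$, let $H_w$ be the largest smooth $k$-subgroup of $G$
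that fixes $w$. This is the usual stabilizer $G_w$ whenever $G_w$ is
$k$-defined, for instance when $k$ is perfect. For a linear algebraic $k$-group
$H$, let $R_{us}(H)$ be its largest normal $k$-split connected unipotent
$k$-subgroup.

\begin{defn}
The group $H$ is \emph{quasi-reductive} if $R_{us}(H)=1$. We call $H$
\emph{balanced} if every $k$-split torus of $H$ centralizes $R_{us}(H)$.
An orbit $G(k)\cdot w$ is \emph{balanced} if $H_w$ is.
\end{defn}

We do not require $H$ to be connected. Here is the main result.

\begin{thm}
\label{thm:main}
Let $k$ be any field, $G$ any linear algebraic $k$-group, $X$ any $G$-variety
over $k$, and $v\in X(k)$.
\begin{itemize}
\item[(i)] Every balanced orbit in $\ccc{G(k)\cdot v}$ is $1$-accessible from
$G(k)\cdot v$.
\item[(ii)] If $G(k)\cdot w\ne G(k)\cdot v$ is such an orbit, then the $k$-rank
of $H_w$ is greater than that of $H_v$.
\item[(iii)] There are only finitely many balanced orbits in
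$\ccc{G(k)\cdot v}$.
\end{itemize}
\end{thm}

Finiteness takes the place of uniqueness here. Even the cocharacter-closed
orbit need not be unique in this generality, as $\GG_m$ acting on $\PP^1$
shows. For quasi-reductive stabilizers, we need not know in advance that $w$
can be reached by cocharacters at all.

\begin{thm}
\label{thm:arc}
With $k,G,X,v$ as above, let $w\in X(k)$ be a degeneration of $v$ such that
$H_w$ is quasi-reductive. Then $G(k)\cdot w$ is $1$-accessible from
$G(k)\cdot v$. Such points $w$ form finitely many $G(k)$-orbits.
\end{thm}

Thus over an algebraically closed field of any characteristic, the closure of
$G\cdot v$ contains only finitely many orbits with reductive stabilizer, and
each contains a limit of $v$ along a cocharacter.

The next result is a rational analogue of Matsushima's criterion
(cf.\ \cite{Rich}). It shows that the orbit singled out in
\cite[Thm.~1.3]{BHMR} is always among those covered by Theorems~\ref{thm:main}
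and~\ref{thm:arc}.

\begin{thm}
\label{thm:mats}
If $G$ is reductive, $X$ is affine, $w\in X(k)$ and $G(k)\cdot w$ is
cocharacter-closed, then $H_w$ is quasi-reductive.
\end{thm}

Finally, no further group can be allowed as the stabilizer in either theorem,
even for linear representations of reductive groups.

\begin{thm}
\label{thm:sharp}
Let $H$ be a linear algebraic $k$-group. In each case below there are a split
connected reductive $k$-group $G$, a $G$-module $V$ and $v\in V(k)$ with the
stated property.
\begin{itemize}
\item[(i)] If $H$ is not balanced, some orbit $G(k)\cdot w$ with $H_w\cong H$
is $2$-accessible but not $1$-accessible from $G(k)\cdot v$.
\item[(ii)] If $H$ is not balanced and $k$ is infinite, $\ccc{G(k)\cdot v}$
contains infinitely many orbits with stabilizer $H$.
\item[(iii)] If $H$ is not quasi-reductive, $v$ has a degeneration $w$ with
$H_w\cong H$ whose orbit is not $1$-accessible from $G(k)\cdot v$.
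\end{itemize}
\end{thm}

Apart from \cite{BHMR}, the closest earlier result is due to Donaldson
\cite[Prop.~1]{Don}. Working with complex special linear groups, he showed that
a point with reductive stabilizer in a projective orbit closure is reached by a
one-parameter subgroup. More generally, statements of this kind can be obtained
from \'etale slices \cite{Luna}, \cite{AHR} when the stabilizer group scheme is
linearly reductive, and we claim no novelty in that case. A local structure
theorem for reductive stabilizers in positive characteristic is posed as
\cite[Conj.~6.15]{AHL}. We use nothing of this kind, and our stabilizers need
not be reductive. Indeed, over an imperfect field even a cocharacter-closed
orbit can have a non-reductive stabilizer: take the conjugacy class of the
companion matrix of an inseparable irreducible polynomial
\cite[Prop.~10.1]{BHMR}. In other directions, \cite{BHMR2} treats ascent and
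descent for cocharacter-closed orbits, and \cite{Sph} treats limits of
$k$-cocharacters in spherical varieties.

As in Mumford's proof \cite[Ch.~2, \S1]{MFK}, our cocharacter comes from the
Cartan decomposition of an arc $g$. The difficulty is to show that its limit
lies in $G(k)\cdot w$ and not in a smaller orbit. We study the set $M$ of
points of a Euclidean building at which $v$ specializes to $G(k)\cdot w$.
Locally, $M$ is an orbit of the loop group of $H_w$, and from this we deduce
that $M$ is a disjoint union of convex sets. This step is modelled on the
Tietze--Nakajima theorem (cf.\ \cite{BW}). We then use circumcentres to show
that $g(z)$ stays in one of these sets as $z$ moves through larger and larger
discs. The device of perturbing the parameter of an arc by increasing amounts
is also the basis of \cite{FG}. Imperfect fields are handled by means of
results from \cite{FG}, \cite{GGMB} and \cite{BCS}.

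These results are stated in Section~\ref{sec:prelims}.
Section~\ref{sec:loop} describes the loop group of a balanced group, and
Sections~\ref{sec:convex} and~\ref{sec:discs} contain the analysis of $M$.
Theorems~\ref{thm:main} and~\ref{thm:arc} are proved for modules over general
linear groups in Section~\ref{sec:HM}, and in general in
Section~\ref{sec:reduction}. Theorem~\ref{thm:mats} is proved in
Section~\ref{sec:mats}, and the examples of Section~\ref{sec:ex} give
Theorem~\ref{thm:sharp}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Basic notation}

Groups, modules and morphisms are defined over $k$ unless we say otherwise.
Linear algebraic groups are smooth, modules are finite-dimensional, and
varieties are separated and of finite type.

Put $F=k((t))$ and $K=\bigcup_{m\ge1}k((t^{1/m}))$. Let $\val$ be the valuation
of $K$ with $\val(t)=1$, let $O$ be its valuation ring and $\mathfrak m$ the
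maximal ideal. For positive $s\in\QQ$, the substitution $t\mapsto t^s$ is an
automorphism of $K$ preserving $O$. Any finite subset of $K$ is moved into $F$
by such a substitution, so $K$ may replace $F$ in the definition of a
degeneration. For a vector or matrix $x$ over $K$, we let $\val(x)$ be the
least valuation of a coordinate in a $k$-basis. We write $x\equiv y$ if
$\val(x-y)>0$, and $\bar x$ for reduction modulo $\mathfrak m$. As $K/k$ is
separable, $H_w(K)$ is the full stabilizer of $w$ in $G(K)$
\cite[Lem.~C.4.1]{CGP}.

\emph{Until the end of Section~\ref{sec:HM}, $G$ is a product of general linear
groups, embedded block-diagonally in $\GL_n$, and $V$ is a $G$-module.}

We abbreviate $\lim_{a\to0}\lambda(a)\cdot v$ to $\limm{\lambda}v$. As in
\cite{BHMR}, $P_\lambda$ and $L_\lambda$ are the parabolic and Levi subgroups
attached to $\lambda$, and $V_{\lambda,\ge0}$, $V_{\lambda,0}$,
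$V_{\lambda,<0}$ are the evident sums of weight spaces. We also use this
notation for rational multiples of cocharacters. The following standard facts
are used without comment. For $r>0$, conjugation by $\lambda(t^r)$ maps
$P_\lambda(O)$ into itself. It sends elements of $R_u(P_\lambda)(O)$, and
elements $\equiv1$ of $P_\lambda(O)$, to elements $\equiv1$. Any $c\equiv1$ in
$G(O)$ is a product, in either order, of elements $\equiv1$ of $P_\lambda(O)$
and $R_u(P_{-\lambda})(O)$. If $\limm\lambda v$ exists and
$u\in R_u(P_\lambda)(k)$, then $\limm{u\cdot\lambda}v=u\limm\lambda v$.

\subsection{Laurent series}

\begin{thm}
\label{thm:inputs}
Let $A$ be an affine $k$-group scheme of finite type.
\begin{itemize}
\item[(i)] {\rm (Florence--Gille \cite[Thm.~1.1]{FG}.)} An $A$-torsor over $k$
with an $F$-point has a $k$-point.
\item[(ii)] {\rm (Gabber--Gille--Moret-Bailly \cite[Thm.~1.2]{GGMB}.)} If
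$Y'\to Y$ is an $A_F$-torsor over an $F$-variety, then the image of $Y'(F)$ is
locally closed in $Y(F)$ for the $t$-adic topology, and the map from $Y'(F)$
onto this image is open.
\item[(iii)] {\rm (Bouthier--\v Cesnavi\v cius--Scavia
\cite[Thm.~1.4.1(b)]{BCS}.)} If $A$ is smooth and quasi-reductive, then
$A(F)=\bigcup_{\mu\in Y_k(A)}A(k[[t]])\,\mu(t)\,A(k[[t]])$.
\end{itemize}
\end{thm}

We need three direct consequences of (i) and (ii).

\begin{lem}
\label{lem:orbits}
Let $w,w'\in V(k)$.
\begin{itemize}
\item[(i)] If $w'\in G(K)w$, then $w'\in G(k)w$.
\item[(ii)] If $w$ and $w'$ are degenerations of each other, then
$w'\in G(k)w$.
\item[(iii)] If $a\in G(K)$ and $aw\equiv w$, then $a\in G(O)H_w(K)$.
\end{itemize}
\end{lem}

\begin{proof}
(i). The transporter from $w$ to $w'$ is a torsor under the stabilizer group
scheme of $w$. It has a $K$-point, hence an $F$-point, hence a $k$-point.

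(ii). If $g\in G(F)$ and $gw\equiv w'$, then $g(t^N)w\to w'$ as $N\to\infty$.
So $G(F)w$ and $G(F)w'$ have the same closure in $V(F)$. Both are open in this
closure, by Theorem~\ref{thm:inputs}(ii) applied to the orbit maps. Hence they
meet, and (i) applies.

(iii). We may assume $a\in G(F)$. By Theorem~\ref{thm:inputs}(ii),
$G(k[[t]])w$ is open in $G(F)w$, so it contains $a(t^N)w$ for large $N$. Thus
$a(t^N)\in G(O)H_w(K)$. Now substitute $t^{1/N}$ for $t$.
\end{proof}

Every $g\in G(K)$ has a \emph{Cartan decomposition} $g=c_1\nu(t^r)c_2$, with
$c_i\in G(O)$, $\nu\in Y_k(G)$ and $r\in\QQ_{>0}$. The next lemma is the
computation behind Mumford's argument.

\begin{lem}
\label{lem:cartan}
Let $v,w\in V(k)$ and suppose $gv\equiv w$, with $g=c_1\nu(t^r)c_2$ as above.
Then $\limm\nu\bar c_2v$ and $\limm{-\nu}\bar c_1^{-1}w$ exist and are equal.
If $w'$ is their common value, then $\nu(t^{r/2})c_2v\equiv w'$.
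\end{lem}

\begin{proof}
Let $y_i$ be the component of $c_2v$ of $\nu$-weight $i$. We have
$\sum y_i\equiv\bar c_2v$ and $\sum t^{ri}y_i\equiv\bar c_1^{-1}w$, so
$\val(y_i)\ge\max(0,-ri)$. The assertions follow with $w'=\bar y_0$.
\end{proof}

\subsection{The building}

If $g\in G(K)$ has elementary divisors $t^{a_1},\dots,t^{a_n}$ with
$a_1\le\dots\le a_n$, we call the $a_i$ its \emph{exponents} and put
$|g|=(\sum a_i^2)^{1/2}$. Recall that $a_1+\dots+a_j$ is the least valuation of
a $j\times j$ minor of $g$. By the Cartan decomposition there is $\kappa>0$
such that
\begin{equation}
\label{eq:kappa}
\val(gy)\ge\val(y)-\kappa|g|\qquad(g\in G(K),\ y\in V(K)).
\end{equation}

Let $\BB$ be the set of cosets $[g]=G(O)g$, with the metric
$\dist([g],[g'])=|g'g^{-1}|$, and put $o=[1]$. If $x=[g]$ and $y=[\nu(t^r)g]$,
the \emph{segment} from $x$ to $y$ consists of the points
$x_\tau=[\nu(t^{r\tau})g]$ with $\tau\in[0,1]\cap\QQ$. Up to scaling, each
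finite subset of $\BB$ lies isometrically in the extended Bruhat--Tits building
of $G$ over some $k((t^{1/m}))$. Hence \cite[Ch.~11]{AB}, for all $z\in\BB$,
\begin{equation}
\label{eq:CN}
\dist(z,x_\tau)^2\le(1-\tau)\dist(z,x)^2+\tau\dist(z,y)^2
-\tau(1-\tau)\dist(x,y)^2,
\end{equation}
and the completion $\widehat\BB$ is a complete CAT(0) space. Closures of
subsets of $\BB$ are taken in $\widehat\BB$. The distance between the points at
time $\tau$ on two segments is a convex function of $\tau$ \cite[II.2.2]{BH}.

For a non-empty bounded set $A\subseteq\BB$, put
$R_A(y)=\sup_{x\in A}\dist(x,y)$. This function on $\widehat\BB$ has a unique
minimum point $c_A$, the \emph{circumcentre} of $A$ \cite[II.2.7]{BH}. It lies
in every closed convex set containing $A$, since projection onto such a set
does not increase $R_A$. From \eqref{eq:CN} we get
$R_A(y)^2\ge R_A(c_A)^2+\dist(y,c_A)^2$. Therefore
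\begin{equation}
\label{eq:centre}
\sup|R_A-R_{A'}|\le\delta\quad\Longrightarrow\quad
\dist(c_A,c_{A'})^2\le4\delta\,(R_A(c_A)+\delta).
\end{equation}

\section{Loop groups of balanced groups}
\label{sec:loop}

For a smooth $k$-subgroup $H$ of $G$, define
\[
H^+=\{h_1\mu(t^r)h_2\mid h_1,h_2\in H(O),\ \mu\in Y_k(H),\ r\in\QQ_{>0}\}.
\]
If $H$ is quasi-reductive, then $H^+=H(K)$ by Theorem~\ref{thm:inputs}(iii).
The following result is the substitute for balanced groups.

\begin{prop}
\label{prop:loop}
Suppose $H$ is balanced, and put $U=R_{us}(H)$.
\begin{itemize}
\item[(i)] $H^+$ is a subgroup of $H(K)$, and $H(K)=U(K)H^+$.
\item[(ii)] If $u\in U(K)$ and $h\in H^+$, then $|huh^{-1}|=|u|$ and
$|uh|^2=|u|^2+|h|^2$.
\item[(iii)] Let $h\in H(K)$. If for every $\eta>0$ we can write $h$ as a
product of elements $h_i\in H(K)$ with $|h_i|\le\eta$, then $h\in H^+$.
\end{itemize}
\end{prop}

\begin{proof}
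(i). Since $U$ is split unipotent, $H(O)\to(H/U)(O)$ is surjective. Every
$k$-cocharacter of $H/U$ lifts to $H$: use a maximal $k$-torus in the preimage
of its image. Theorem~\ref{thm:inputs}(iii) for $H/U$ now gives
$H(K)=U(K)H^+$.

We prove that $H^+$ is a group by the usual gallery argument. Let $S$ be a
maximal $k$-split torus of $H$; all such tori are $H^0(k)$-conjugate
\cite[Thm.~C.2.3]{CGP}. Fix $\mu\in Y_k(S)$, and for $r\in\QQ$ put
\[
\Gamma_r=H(F)\cap\mu(t^{-r})H(O)\mu(t^r),\qquad
\Sigma_r=\bigcup_{\nu\in Y_k(S)}\Gamma_r\,\nu(t)\,\Gamma_0 .
\]
Then $\Gamma_0=H(k[[t]])$ and $\Sigma_1=\mu(t)^{-1}\Sigma_0$. It suffices to
show that $\Sigma_r$ does not depend on $r$. For then, $\mu$ being arbitrary,
$\Sigma_0$ is a group, and $H^+$ is the directed union of its images under the
substitutions $t\mapsto t^{1/m}$.

Diagonalize $\mu$ on $k^n$, with weights $m_i$. An element $h\in H(F)$ lies in
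$\Gamma_r$ if and only if $\val\det h=0$ and $\val(h_{ij})+r(m_i-m_j)\ge0$ for
all $i,j$. Let $N>0$ be divisible by all non-zero $m_i-m_j$. Then $\Gamma_r$ is
constant on each open interval between consecutive points of $\frac1N\ZZ$.
Moreover, if $r\in\frac1N\ZZ$ and $0<|r'-r|<1/N$, then
$\Gamma_{r'}\subseteq\Gamma_r$. It remains to prove
$\Sigma_r\subseteq\Sigma_{r'}$ for such $r$ and $r'$.

Let $q$ be the denominator of $r$, and let $J$ be the scheme-theoretic
centralizer in $H$ of the image under $\mu$ of the group scheme of $q$th roots
of unity. So $J$ consists of the elements of $H$ whose $(i,j)$-entry vanishes
whenever $r(m_i-m_j)\notin\ZZ$. The group $J$ is smooth, and the $k$-unipotent
radical $R_{u,k}(J^0)$ lies in $R_{u,k}(H^0)$
\cite[Props.~A.8.10, A.8.14]{CGP}. The torus $S$ acts trivially on $U$ by
hypothesis, and on the wound group $R_{u,k}(H^0)/U$ by
\cite[Prop.~B.4.4]{CGP}. Hence $S$ centralizes $R_{u,k}(H^0)$. It follows that
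$J^0\cap P_\alpha$ is pseudo-parabolic in $J^0$ for each
$\alpha\in Y_k(S)\otimes\QQ$. The conjugacy theorems and Bruhat decomposition
of Borel and Tits \cite[Thms.~C.2.3, C.2.5, C.2.8]{CGP} therefore give
\begin{equation}
\label{eq:bruhat}
J(k)=(J\cap P_\alpha)(k)\;N_J(S)(k)\;(J\cap P_\beta)(k)
\qquad(\alpha,\beta\in Y_k(S)\otimes\QQ).
\end{equation}

Define a homomorphism $\iota\colon J(k)\to\Gamma_r$ by
$\iota(x)=\mu(t^{-r})x\mu(t^r)$. Let $h\in\Gamma_r$ and $\nu\in Y_k(S)$. The
reduction $x$ of $\mu(t^r)h\mu(t^{-r})$ lies in $J(k)$. The conjugate of
$h\iota(x)^{-1}$ by $\mu(t^r)$ is $\equiv1$, so $h\iota(x)^{-1}$ lies in
$\Gamma_s$ for all $s$ near $r$, and hence in $\Gamma_{r'}$. Write
$x=p\sigma p'$ according to \eqref{eq:bruhat}, with $\alpha=(r'-r)\mu$ and
$\beta=-(r\mu+\nu)$. These choices ensure that $\iota(p)\in\Gamma_{r'}$ and
$\nu(t)^{-1}\iota(p')\nu(t)\in\Gamma_0$. Also
$\iota(\sigma)\nu(t)=\nu'(t)\sigma$ with $\nu'=\sigma\cdot(r\mu+\nu)-r\mu$, and
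$\nu'\in Y_k(S)$ because the left side lies in $H(F)$. Thus
$h\nu(t)\in\Gamma_{r'}\nu'(t)\Gamma_0$, as required.

(ii). The group $H(O)$ normalizes $U(K)$ and multiplication by it preserves
$|\cdot|$, so we may assume $h=\mu(t^r)$. Then $h$ commutes with $u$, which
gives the first equality. The element $u$ preserves each weight space of $\mu$
in $K^n$ and has determinant $1$ there. Its exponents on that space therefore
sum to zero, and multiplication by $h$ adds the same constant to each of them.
This gives the second equality.

(iii). Write $h=u_0h_0$ with $u_0\in U(K)$ and $h_0\in H^+$, and let $\eta>0$.
By (i) and (ii) we also have $h=uh'$, where $h'\in H^+$ and $u$ is a product of
elements $u_i\in U(K)$ with $|u_i|\le\eta$. Choose a basis of $k^n$ in which
$U$ is upper unitriangular. The unitriangular matrices $x$ with
$\val(x_{ij})\ge-(j-i)\eta$ for $i<j$ form a group containing the $u_i$. So the
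exponents of $u$ are at least $-n\eta$. They sum to zero, whence
$|u|\le2n^2\eta$. But $u=u_0(h_0h'^{-1})$, so $|u_0|\le|u|$ by (ii). Hence
$|u_0|=0$, that is, $u_0\in H(O)$.
\end{proof}

\section{Convexity}
\label{sec:convex}

Fix $v,w\in V(k)$, and put $H=H_w$ and $U=R_{us}(H)$. For
$d\in\QQ_{>0}\cup\{\infty\}$ let
\[
E_d=\{g\in G(K)\mid\val(gv-w)\ge d\},\qquad
E=\bigcup_dE_d=\{g\in G(K)\mid gv\equiv w\}.
\]
Let $M_d$ and $M$ be their images in $\BB$. Note that $H(O)E_d=E_d$, and that
$cE=E$ if $c\equiv1$. An \emph{$\eta$-chain} is a finite sequence of points in
which consecutive distances are at most $\eta$. We first describe $M$ locally.

\begin{lem}
\label{lem:chart}
Let $g\in E_d$ with $d<\infty$, and let $\Omega$ be the open ball of radius
$d/\kappa$ about $[g]$.
\begin{itemize}
\item[(i)] If $h\in H(K)$ and $[hg]\in\Omega$, then $hg\in E$.
\item[(ii)] Every $y\in M\cap\Omega$ has the form $[hg]$ with $h\in H(K)$.
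\item[(iii)] If moreover $H$ is balanced, and for every $\eta>0$ some
$\eta$-chain in $M\cap\Omega$ joins $[g]$ to $y$, then $h\in H^+$.
\end{itemize}
\end{lem}

\begin{proof}
If $[ag]\in\Omega$, then $agv\equiv aw$ by \eqref{eq:kappa}. This gives (i).
For (ii), write $y=[ag]$ with $ag\in E$. Then $aw\equiv w$, and
Lemma~\ref{lem:orbits}(iii) applies. For (iii), write the points of a chain as
$[h_ig]$ with $h_i\in H(K)$, the first $h_i$ being $1$ and the last $h$. Then
$|h_{i+1}h_i^{-1}|\le\eta$, and Proposition~\ref{prop:loop}(iii) applies.
\end{proof}

\begin{defn}
For $x,y\in M$, write $x\sim y$ if there are $g\in E$ and $h\in H^+$ such that
$hg\in E$, $x=[g]$ and $y=[hg]$.
\end{defn}

Passing from $g$ to $hg$ may lower the order to which $gv$ approximates $w$.
The next lemma recovers this loss. It needs no hypothesis on $H$.

\begin{lem}
\label{lem:restore}
Let $d\le\infty$, and let $x,y\in M_d$ with $x\sim y$. Then there are
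$g\in G(K)$, $\mu\in Y_k(H)$ and $r>0$ such that $x=[g]$, $y=[\mu(t^r)g]$ and
$\mu(t^{r\tau})g\in E_d$ for all $\tau\in[0,1]\cap\QQ$.
\end{lem}

\begin{proof}
Absorbing factors from $H(O)$, we have $x=[g]$ and $y=[mg]$, where
$m=\mu(t^r)$, $\mu\in Y_k(H)$ and $g,mg\in E$. We modify $g$ twice, preserving
these properties. Put $U^-=R_u(P_{-\mu})$ and $t^\infty=0$.

Since $x\in M_d$, there is $c\in G(O)$ with $cg\in E_d$. Then $\bar c$ fixes
$w$, so after replacing $c$ by $\bar c^{-1}c$ we may assume $c\equiv1$. Write
$c=up$ with $u\in U^-(O)$ and $p\in P_\mu(O)$, both $\equiv1$. As
$mpm^{-1}\equiv1$, we may replace $g$ by $pg$. This achieves
\begin{equation}
\label{eq:first}
gv\in U^-(O)w+t^dV(O).
\end{equation}
Similarly $p'u'mg\in E_d$ for some $p'\in P_\mu(O)$ and $u'\in U^-(O)$, both
$\equiv1$. The element $m^{-1}u'm$ lies in $U^-(O)$ and is $\equiv1$.
Replacing $g$ by $m^{-1}u'mg$ preserves \eqref{eq:first} and achieves
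\begin{equation}
\label{eq:second}
mgv\in P_\mu(O)w+t^dV(O).
\end{equation}

Write $gv=w+y_++y_-$ with $y_+\in V_{\mu,\ge0}(K)$ and $y_-\in V_{\mu,<0}(K)$.
As $\mu$ fixes $w$, we have $U^-w\subseteq w+V_{\mu,<0}$ and
$P_\mu w\subseteq V_{\mu,\ge0}$. So $\val(y_+)\ge d$ by \eqref{eq:first}, and
$\val(my_-)\ge d$ by \eqref{eq:second}. Both terms on the right of
\[
\mu(t^{r\tau})gv-w=\mu(t^{r\tau})y_++\mu(t^{-r(1-\tau)})my_-
\]
therefore have valuation at least $d$.
\end{proof}

\emph{For the rest of this section and in Section~\ref{sec:discs}, $H$ is
balanced and $d$ is finite.}

\begin{prop}
\label{prop:convex}
The relation $\sim$ is an equivalence relation on $M$. If $C$ is an equivalence
class, then $C\cap M_d$ contains the segment between any two of its points. In
particular, the closures of $C\cap M_d$ and of $C$ are convex.
\end{prop}

\begin{proof}
In view of Lemma~\ref{lem:restore}, only transitivity needs proof. Suppose
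$x\sim y\sim z$, and choose $d$ with $x,y,z\in M_d$. The segment from $y$ to
$z$ lies in $M_d$. Subdivide it by points $y=y_0,y_1,\dots,y_l=z$ into pieces
of length less than $d/\kappa$, and suppose inductively that $x\sim y_i$. By
Lemma~\ref{lem:restore}, $x=[g]$ and $y_i=[mg]$ with $m\in H^+$ and
$g,mg\in E_d$. By Lemma~\ref{lem:chart}, $y_{i+1}=[hmg]$ with $h\in H^+$ and
$hmg\in E$. Since $hm\in H^+$, we get $x\sim y_{i+1}$.
\end{proof}

From now on, \emph{class} means an equivalence class for $\sim$.

\begin{lem}
\label{lem:separate}
Let $x,y\in M_d$ with $\dist(x,y)<d/\kappa$. Suppose that $U=1$, or that the
closures of the classes of $x$ and $y$ meet. Then $x\sim y$.
\end{lem}

\begin{proof}
Write $x=[g]$ with $g\in E_d$. By Lemma~\ref{lem:chart} and
Proposition~\ref{prop:loop}, $y=[uhg]$ with $u\in U(K)$, $h\in H^+$ and
$|h|\le|uh|<d/\kappa$. So $hg$ and $uhg$ lie in $E$. Replacing $x$ by the
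equivalent point $[hg]$, we may assume that $x=[g]$ and $y=[ug]$ with
$g,ug\in E$. If $U=1$ we are done.

Let $z\sim x$, and let $(x_\tau)$ be the segment from $x$ to $z$, which lies in
$M$. For small $\tau>0$, Lemma~\ref{lem:chart}(iii) gives $x_\tau=[h'g]$ with
$h'\in H^+$. By Proposition~\ref{prop:loop}(ii),
\[
\dist(y,x_\tau)^2=|uh'^{-1}|^2=|u|^2+\tau^2\dist(x,z)^2 .
\]
Comparing this with \eqref{eq:CN} yields $\dist(y,z)^2\ge\dist(x,z)^2+|u|^2$.
By continuity, this holds for all $z$ in the closure of the class of $x$.
Symmetrically, $\dist(x,z)^2\ge\dist(y,z)^2+|u|^2$ for all $z$ in the closure
of the class of $y$. A common point $z$ forces $|u|=0$, so $x=y$.
\end{proof}

\section{Discs and annuli}
\label{sec:discs}

We now show that a polynomial family $[p(z)]$ in $M_d$ stays in one class. The
values of such a family need not be joined by short steps. We therefore follow
the circumcentres of the images of discs, which do vary continuously.

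A \emph{disc of level $\rho\in\QQ$} is a set $z_0+t^\rho O\subseteq K$. Call a
matrix-valued function $p$ \emph{regular} on a set $\Delta\subseteq K$ if
$p(\Delta)\subseteq G(K)$ and $\val\det p$ is constant on $\Delta$. If a
polynomial matrix $p$ is regular on a disc, then $p$ and $p^{-1}$ have bounded
entries there.

\begin{lem}
\label{lem:compare}
Let $p$ be a matrix over $K[z]$ with entries of degree at most $D$. Let
$\Delta,\Delta'$ be discs of level $\rho$ on which $p$ is regular, contained in
a common disc of level $\rho-\epsilon$, where $\epsilon>0$. Then
$|R_{[p(\Delta)]}-R_{[p(\Delta')]}|\le6nD\epsilon$ on $\widehat\BB$.
\end{lem}

\begin{proof}
It suffices to compare the two functions at a point $[g]\in\BB$. Replacing $p$
by $pg^{-1}$, we may take this point to be $o$. Fix $z_0\in\Delta$ and expand
each minor of $p$ as $\phi=\sum_{i\le nD}\phi_i(z-z_0)^i$. Choose a rational
$\epsilon'\in(0,\epsilon]$ such that, for each $\phi$, the numbers
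$\val(\phi_i)+i(\rho+\epsilon')$ with $\phi_i\ne0$ are distinct. Put
$z_1=z_0+t^{\rho+\epsilon'}\in\Delta$ and $\eta=2nD\epsilon$. For every
$z\in\Delta'$ and every minor $\phi$,
\[
\val\phi(z)\ge\min_i\bigl(\val(\phi_i)+i(\rho-\epsilon)\bigr)
\ge\val\phi(z_1)-\eta .
\]
Let $(a_i)$ and $(b_i)$ be the exponents of $p(z)$ and $p(z_1)$, and put
$s_j=\sum_{i\le j}(a_i-b_i)$. We have shown that $s_j\ge-\eta$ for all $j$.
Exchanging $\Delta$ and $\Delta'$ and using regularity, we also get
$s_n\le\eta$. Summation by parts gives
\[
\sum_ia_i(a_i-b_i)=a_ns_n-\sum_{j<n}(a_{j+1}-a_j)s_j
\le\eta(|a_n|+a_n-a_1)\le3\eta\,|p(z)| .
\]
By the Cauchy--Schwarz inequality, $|p(z)|\le|p(z_1)|+3\eta$. So
$R_{[p(\Delta')]}(o)\le R_{[p(\Delta)]}(o)+3\eta$, and the lemma follows by
symmetry.
\end{proof}

Say that a subset $A$ of $M$ is \emph{anchored} if $U=1$, or if the closures of
all the classes meeting $A$ have a common point.

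\begin{prop}
\label{prop:disc}
Let $p$ be a matrix over $K[z]$ that is regular on a disc $\Delta$. If
$[p(\Delta)]$ is an anchored subset of $M_d$, then it lies in a single class.
\end{prop}

\begin{proof}
Let $\rho_0$ be the level of $\Delta$. For $\rho\ge\rho_0$, let $(*_\rho)$ be
the statement that every subdisc of $\Delta$ of level $\rho$ is mapped into a
single class. It holds for large $\rho$, since $p(z')p(z)^{-1}\equiv1$ whenever
$z,z'\in\Delta$ and $\val(z'-z)$ is large enough.

The set $[p(\Delta)]$ is bounded. So by Lemma~\ref{lem:compare} and
\eqref{eq:centre} there is a rational $\epsilon>0$, independent of $\rho$, with
the following property. If $\Delta_1,\Delta_2\subseteq\Delta$ have level $\rho$
and lie in a common disc of level $\rho-\epsilon$, then the circumcentres of
$[p(\Delta_1)]$ and $[p(\Delta_2)]$ are less than $d/\kappa$ apart.

Assume $(*_\rho)$, and let $C_i$ be the class containing $[p(\Delta_i)]$. By
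Proposition~\ref{prop:convex}, the $i$th circumcentre lies in the closure of
$C_i\cap M_d$. Hence $C_1\cap M_d$ and $C_2\cap M_d$ contain points less than
$d/\kappa$ apart, and $C_1=C_2$ by Lemma~\ref{lem:separate}. Thus $(*_\rho)$
implies $(*_{\max(\rho-\epsilon,\rho_0)})$, and we reach $(*_{\rho_0})$ in
finitely many steps.
\end{proof}

For $s\in\QQ$ put $\Theta_s=t^s(1+\mathfrak m)$.

\begin{prop}
\label{prop:annulus}
Let $g$ be a matrix over $K[z,z^{-1}]$ and $I$ an interval in $\QQ$. Suppose
that for each $s\in I$, $g$ is regular on $\Theta_s$ and $A_s=[g(\Theta_s)]$ is
an anchored subset of $M_d$. If $\bigcup_{s\in I}A_s$ is bounded, then it lies
in a single class.
\end{prop}

\begin{proof}
Write $g=z^{-N}p$ with $N\ge0$ and $p$ polynomial. On $\Theta_s$ we have
$[g(z)]=[t^{-Ns}p(z)]$. Since $\Theta_s$ is an increasing union of discs,
Proposition~\ref{prop:disc} shows that $A_s$ lies in one class $C_s$. The
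circumcentre $\gamma(s)$ of $A_s$ lies in the closure of $C_s\cap M_d$.

Let $s<s'$ in $I$. Both $\Theta_s$ and $\Theta_{s'}$ are unions of discs of
level $2s'-s$, and both lie in the disc $t^sO$. Also, the points
$[t^{-Ns}p(z)]$ and $[t^{-Ns'}p(z)]$ are at distance $N\sqrt n\,(s'-s)$. So
Lemma~\ref{lem:compare} bounds $|R_{A_s}-R_{A_{s'}}|$ by a constant multiple of
$s'-s$. By \eqref{eq:centre}, $\gamma$ is uniformly continuous.

It therefore suffices to prove $C_s=C_{s'}$ when $\gamma([s,s']\cap\QQ)$ lies
in the open ball $\Omega'$ of radius $d/(2\kappa)$ about $\gamma(s)$. Choose
$y\in C_s\cap M_d\cap\Omega'$ and $y'\in C_{s'}\cap\Omega'$. For every
$\eta>0$ there is an $\eta$-chain in $M\cap\Omega'$ from $y$ to $y'$. Indeed,
we can follow a segment in $C_s$ to a point close to $\gamma(s)$, then use
points of $M$ close to the values of $\gamma$ on a fine subdivision of
$[s,s']$, and finally follow a segment in $C_{s'}$ to $y'$. All points of
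$\Omega'$ are less than $d/\kappa$ from $y$. So Lemma~\ref{lem:chart} gives
$y\sim y'$.
\end{proof}

\section{The local Hilbert--Mumford Theorem}
\label{sec:HM}

We keep the notation of Section~\ref{sec:convex}. Cocharacters are produced by
the following criterion.

\begin{lem}
\label{lem:end}
Suppose $H$ is balanced. Let $g\in E$ have Cartan decomposition
$c_1\nu(t^r)c_2$. If $o$ lies in the closure of the class of $[g]$, then
$\limm\nu\bar c_2v\in G(k)w$. In particular, $G(k)w$ is $1$-accessible from
$G(k)v$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cartan}, $w'=\limm\nu\bar c_2v$ exists and is a degeneration
of $w$, and $g'=\nu(t^{r/2})c_2$ satisfies $g'v\equiv w'$. The point $[g']$ is
the midpoint of the segment from $o$ to $[g]$, so it lies in the closure of $M$
by Proposition~\ref{prop:convex}. Choose $a\in G(K)$ with $ag'\in E$ and
$\kappa|a|<\val(g'v-w')$. Then $aw'\equiv ag'v\equiv w$, so $w$ is a
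degeneration of $w'$. Now apply Lemma~\ref{lem:orbits}(ii).
\end{proof}

\begin{prop}
\label{prop:arc}
If $w$ is a degeneration of $v$ and $H_w$ is quasi-reductive, then $G(k)w$ is
$1$-accessible from $G(k)v$.
\end{prop}

\begin{proof}
Let $g=g(t)\in G(F)$ with $gv\equiv w$. Truncating the entries of $g$ at a high
power of $t$ multiplies $g$ on the left by an element $\equiv1$. So we may
assume that the entries are Laurent polynomials. For $s>0$ and $z\in\Theta_s$,
the substitution $t\mapsto z$ embeds $F$ in $K$ and multiplies valuations by
$s$. Hence $g$ is regular on $\Theta_s$, $g(z)\in E_s$ and $|g(z)|=s|g|$.

Apply Proposition~\ref{prop:annulus} with $I=[s,1]\cap\QQ$ and $d=s$. It gives
$[g(t^s)]\sim[g]$ for all rational $s\in(0,1]$. Since $[g(t^s)]\to o$ as
$s\to0$, Lemma~\ref{lem:end} applies.
\end{proof}

The next result plays the role that \cite[Prop.~4.1]{BHMR} has for
cocharacter-closed orbits.

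\begin{prop}
\label{prop:equiv}
Suppose $G(k)w$ is balanced and $1$-accessible from $G(k)v$. Let $S$ be a
$k$-split torus of $H_v$. Then $\limm\nu v\in G(k)w$ for some
$\nu\in Y_k(C_G(S))$.
\end{prop}

\begin{proof}
We may assume $w=\limm\mu v$ with $\mu\in Y_k(G)$, so that $\mu\in Y_k(H)$.
Choose $\lambda\in Y_k(S)$ with $L_\lambda=C_G(S)$ \cite[Lem.~2.5]{BHMR}, and
put $g(z)=\mu(t)\lambda(z)$. Since $\lambda$ fixes $v$, we have $g(z)\in E_1$
for all $z\ne0$. For $z\in\Theta_s$, the points $[\mu(t^\tau)\lambda(z)]$ with
$\tau>0$ lie in the class of $[g(z)]$, and they tend to
$[\lambda(z)]=[\lambda(t^s)]$ as $\tau\to0$. So $[g(\Theta_s)]$ is anchored.
Proposition~\ref{prop:annulus} with $I=[0,1]\cap\QQ$ gives
$[\mu(t)\lambda(t)]\sim[\mu(t)]$. The closure of this class contains $o$.

We now find a Cartan decomposition of $\mu(t)\lambda(t)$. The group
$P_\mu\cap P_{-\lambda}$ contains a maximal $k$-split torus of $G$. Hence there
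are $u\in R_u(P_\mu)(k)$ and $u'\in R_u(P_{-\lambda})(k)$ such that
$u\cdot\mu$ commutes with $u'\cdot\lambda$. Then $\mu'=(u'^{-1}u)\cdot\mu$
commutes with $\lambda$, and
\[
G(O)\mu(t)\lambda(t)=G(O)\,(u\cdot\mu)(t)\lambda(t)
=G(O)\mu'(t)u'^{-1}\lambda(t)=G(O)\,(\mu'+\lambda)(t)\,c_2,
\]
where $c_2=\lambda(t)^{-1}u'^{-1}\lambda(t)\equiv1$. By Lemma~\ref{lem:end},
$\nu=\mu'+\lambda$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the $G$-module $V$]
(i). By induction on the number of steps, we may assume that the balanced orbit
$G(k)w$ is $1$-accessible from $G(k)v'$, where $v'=\limm\lambda v$. Since
$\lambda$ fixes $v'$, Proposition~\ref{prop:equiv} gives $\nu$ commuting with
$\lambda$ such that $\limm\nu v'\in G(k)w$. For large $N$ this limit equals
$\limm{N\lambda+\nu}v$ \cite[Lem.~2.6]{BHMR}.

(ii). Apply (i) and Proposition~\ref{prop:equiv}, with $S$ a maximal $k$-split
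torus of $H_v$. As $\limm\nu v\ne v$, the image of $\nu$ is not in $S$. With
$S$ it generates a larger $k$-split torus, which fixes $\limm\nu v$.

(iii). Suppose there are infinitely many balanced orbits in $\ccc{G(k)v}$. Let
$T$ be the diagonal torus of $G$. By (i), each of these orbits contains a point
$\limm\lambda zv$ with $\lambda\in Y_k(T)$ and $z\in G(k)$. The map
$\limm\lambda$ is determined by the pair $(V_{\lambda,\ge0},V_{\lambda,0})$,
for which there are finitely many possibilities. So there are a single
$\lambda$ and elements $z_1,z_2,\ldots\in G(k)$ such that the points
$w_j=\limm\lambda z_jv$ lie in distinct balanced orbits.

Passing to a subsequence, we may assume that all $H_{w_j}$ have the same
$k$-rank and that the Zariski closure $Z$ of $\{z_j\}$ is irreducible. As
$k$-points are dense in $Z$, its smooth locus is dense. After renumbering and
replacing $v$ by $z_1v$ and $z_j$ by $z_jz_1^{-1}$, we may assume that $z_1=1$
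is a smooth point of $Z$. Put $w=w_1=\limm\lambda v$ and $H=H_w$. We shall show
that $G(k)w$ is $1$-accessible from $G(k)w_j$ for some $j\ne1$, contradicting
(ii).

Choose a Borel subgroup $B$ with $T\subseteq B\subseteq P_\lambda$. A dense
open subset $Z'$ of $Z$ lies in one Bruhat cell $B\sigma B$, with
$\sigma\in N_G(T)(k)$. So $z=b(z)\sigma b'(z)$ for certain morphisms
$b,b'\colon Z'\to B$. Let $l(z)$ be the image of $b'(z)$ in $L_\lambda$, and
put $\lambda'=\sigma^{-1}\cdot\lambda\in Y_k(T)$. Since
$Zv\subseteq V_{\lambda,\ge0}$, the point $b'(z)v$ has limits along both
$\lambda$ and $\lambda'$. The first is $l(z)w$, and for $z=z_j\in Z'$ the
second lies in $G(k)w_j$. The two limits commute \cite[Lem.~2.7]{BHMR}, so the
orbit of $\limm{\lambda'}l(z_j)w$ is $1$-accessible from $G(k)w_j$. It remains
to show that this orbit is $G(k)w$ for some $j\ne1$.

By Chevalley's theorem, we can identify $G/H$ with the orbit of a $k$-point $e$
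of $\PP(W)$, for some $G$-module $W$. The set
\[
Z''=\{z\in Z'\mid\limm{\lambda'}l(z)e\in G/H\}
\]
is constructible. \emph{We claim that it is dense.} Granting this, choose
$z_j\in Z''$ with $j\ne1$. As $H$ is smooth, the $G(F)$-orbits in $(G/H)(F)$
are open. So $\limm{\lambda'}l(z_j)e$, being the $t$-adic limit of the points
$\lambda'(t^N)l(z_j)e$, lies in $G(F)e$. Applying the map $G/H\to V$,
$gH\mapsto gw$, and Lemma~\ref{lem:orbits}(i), we get
$\limm{\lambda'}l(z_j)w\in G(k)w$, as required.

To prove the claim, consider $c=c(t)\in Z(k[[t]])\cap Z'(F)$ with $c\equiv1$.
Such arcs are Zariski dense in $Z$, because $1$ is a smooth point. So it
suffices to show that $c$ lies in $Z''$. Write $b,b',l$ for $b(c),b'(c),l(c)$,
and for $N\ge1$ put
\[
x_N=[\lambda(t^N)],\qquad y_N=[\lambda(t^N)c].
\]

First we show that $x_N\sim y_N$. For $\zeta\in tO$, the vector $c(\zeta)v$
lies in $V_{\lambda,\ge0}(O)$ and is congruent to $v$ modulo $t$. Thus
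$\lambda(t^s)c(\zeta)\in E_{\min(s,1)}$ for all $s>0$. As $s$ varies, the
corresponding points of $\BB$ stay in one class, and they tend to $o$ as
$s\to0$. So the points $[\lambda(t^N)c(\zeta)]$, $\zeta\in tO$, form an
anchored subset of $M_1$. They do not change if $c$ is truncated at a high
enough degree. Proposition~\ref{prop:disc}, at $\zeta=0$ and $\zeta=t$, now
gives $x_N\sim y_N$.

The conjugates of $b$ and $b'$ by $\lambda(t^N)$ converge in $G(F)$ as
$N\to\infty$. Since $c=b\sigma b'$, there is therefore a constant $C_0$ such
that, for all $N$,
\begin{equation}
\label{eq:near}
\dist(x_N,[\lambda(t^N)b'])\le C_0,\qquad
\dist(y_N,[\lambda'(t^N)b'])\le C_0.
\end{equation}
Fix a rational $\tau\in(0,1)$ so small that $2\kappa\tau|\lambda(t)|<1$ and
$R_u(P_\lambda)\subseteq R_u(P_{(1-\tau)\lambda+\tau\lambda'})$. We compare the
points at time $\tau$ on two segments.

On the segment from $x_N$ to $y_N$, this point lies in $M$, at distance at most
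$2\tau N|\lambda(t)|<N/\kappa$ from $x_N$. Since $\lambda(t^N)\in E_N\cap H(K)$,
Lemma~\ref{lem:chart}(ii) shows that it is represented by an element of $H(K)$.
On the segment from $[\lambda(t^N)b']$ to $[\lambda'(t^N)b']$, the point at
time $\tau$ is $[\lambda'(t^{N\tau})\lambda(t^{N(1-\tau)})b']$. For large $N$
this equals $[\lambda'(t^{N\tau})\,l\,\lambda(t^{N(1-\tau)})]$, by the second
condition on $\tau$. By \eqref{eq:near} and convexity of the metric, the two
points are within $C_0$ of each other. Hence, for large $N$,
\[
\lambda'(t^{N\tau})\,l\,e=a_Ne\quad\text{with }a_N\in G(K),\ |a_N|\le C_0 .
\]
Let $e'=\limm{\lambda'}le\in\PP(W)(F)$. Then $a_Ne\to e'$ in the valuation
topology, and as the $|a_N|$ are bounded, also $a_N^{-1}e'\to e$. So each of
$e,e'$ lies in the Zariski closure of the geometric orbit of the other.
Therefore $e'\in(G/H)(F)$, which proves the claim.
\end{proof}

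With Proposition~\ref{prop:arc}, this also proves Theorem~\ref{thm:arc} for the
$G$-module $V$.

\section{Reduction to general linear groups}
\label{sec:reduction}

From now on $G$ is an arbitrary linear algebraic $k$-group. The next lemma
adapts \cite[Thm.~8.1]{BHMR} to non-reductive groups.

\begin{lem}
\label{lem:transport}
Let $V$ be a $G$-module. There are an embedding $G\subseteq G'=\GL_m\times\GG_m$,
a $G'$-module $V'$ and a $G$-equivariant closed embedding $\phi\colon V\to V'$
such that, for $v,w\in V(k)$:
\begin{itemize}
\item[(i)] the transporter from $\phi(v)$ to $\phi(w)$ in $G'$ equals the
transporter from $v$ to $w$ in $G$;
\item[(ii)] $G'(k)\phi(w)$ is $1$-accessible from $G'(k)\phi(v)$ if and only if
$G(k)w$ is $1$-accessible from $G(k)v$.
\end{itemize}
\end{lem}

\begin{proof}
Enlarging $V$, we may assume $G\subseteq\GL(V)$. By Chevalley's theorem, $G$ is
the scheme-theoretic stabilizer of a line $ke$ in a $\GL(V)$-module $W$. Let
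$\chi$ be the character of $G$ on this line. Embed $G$ in
$G'=\GL(V)\times\GG_m$ by $g\mapsto(g,\chi(g)^{-1})$, and let $\GG_m$ act
trivially on $V$ and by scalars on $W$. Then $G$ is the stabilizer of $e$ in
$G'$. Put $V'=V\oplus W$ and $\phi(v)=(v,e)$. Part (i) and the ``if'' half of
(ii) are clear.

Suppose $\limm\lambda(v,e)=g'(w,e)$ with $\lambda\in Y_k(G')$ and
$g'\in G'(k)$. By \cite[Thm.~7.1]{BHMR}, if a point of an affine variety has
$k$-defined stabilizer in a reductive group and is conjugate to its limit along
$\lambda$, then it is $R_u(P_\lambda)(k)$-conjugate to that limit. So $g'e=ue$
with $u\in R_u(P_\lambda)(k)$. Then $u^{-1}g'\in G(k)$ and
$\limm{u^{-1}\cdot\lambda}(v,e)=(u^{-1}g'w,e)$. The cocharacter
$u^{-1}\cdot\lambda$ fixes $e$, so it belongs to $Y_k(G)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:arc}]
Section~\ref{sec:HM} and Lemma~\ref{lem:transport} give both theorems when $X$
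is a $G$-module.

Next let $X$ be a locally closed $G$-stable subvariety of $\PP(V)$, and let
$G\times\GG_m$ act on $V$. Limits and degenerations in $X$ lift to limits and
degenerations between non-zero vectors, after multiplication by a power of the
parameter. The stabilizer of a non-zero vector in $G\times\GG_m$ projects
isomorphically onto the stabilizer of its line in $G$. So this case follows
from the previous one.

Now let $X$ be arbitrary. The hypotheses on $H_w$, and its $k$-rank, depend
only on $H_w^0$. Every orbit in $\ccc{G(k)v}$ contains a point obtained from
$v$ by successive limits, and so meets $\ccc{G^0(k)v}$. Also
$G(F)=G(k)G^0(F)$, by Theorem~\ref{thm:inputs}(i) and the equality
$(G/G^0)(F)=(G/G^0)(k)$. We may therefore assume that $G$ is connected.

Let $\pi\colon Y\to\overline{G\cdot v}$ be the normalization. It is finite and
$G$-equivariant, and it is an isomorphism over $G\cdot v$. By the valuative
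criterion, degenerations of $v$ and successive limits starting from $v$ lift to
$Y(k)$. As $\pi$ is finite, $H_y^0=H_{\pi(y)}^0$ for $y\in Y(k)$. So we may
replace $X$ by $Y$. By Sumihiro's theorem (\cite{Sum}; see also \cite{Brion}),
the normal variety $Y$ is covered by finitely many open $G$-stable subvarieties,
each of which embeds equivariantly in the projective space of a $G$-module. If
such an open set contains a degeneration of a point, it contains that point.
Hence every degeneration or chain of limits lies in one member of the cover,
and the previous case completes the proof.
\end{proof}

\begin{rem}
In \cite{BHMR} the point $v$ of the affine variety need not be a $k$-point.
After embedding the variety in a module $V$, one can replace $v$ by a $k$-point
of some $V^m$, as in \cite[Lem.~2.4]{BHMR}. So our results cover that situation
too, with $H_w$ still the largest smooth $k$-subgroup fixing $w$.
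\end{rem}

\section{Stabilizers of cocharacter-closed orbits}
\label{sec:mats}

We use the following result \cite[Cor.~5.1]{BHMR}. If $G$ is reductive, $X$ is
affine and $G(k)x$ is cocharacter-closed, then any limit $\limm\lambda x$ with
$\lambda\in Y_k(G)$ lies in $R_u(P_\lambda)(k)x$.

\begin{proof}[Proof of Theorem~\ref{thm:mats}]
Passing to the affine variety $\GL_n\times^GX$ preserves stabilizers and
cocharacter-closedness \cite[Thm.~8.1]{BHMR}. So we may assume that $G=\GL_n$
and that $X=V$ is a module. We use the notation of Section~\ref{sec:convex}
with $v=w$, so that $E_\infty=H(K)$. We first show that $H(K)=H^+$.

Let $h\in H(K)$ have Cartan decomposition $c_1mc_2$ in $G(K)$, where
$m=\nu(t^r)$. By Lemma~\ref{lem:cartan} and the result just quoted, there are
$u\in R_u(P_\nu)(k)$ and $u'\in R_u(P_{-\nu})(k)$ such that
$u\bar c_2w=u'\bar c_1^{-1}w$, and $\nu$ fixes this point. Put $b=u\bar c_2$
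and $\mu=b^{-1}\cdot\nu\in Y_k(H)$. Put $g=b^{-1}(m^{-1}u'm)uc_2$. Then
$g\equiv1$, and
\[
\mu(t^r)g=b^{-1}u'(mum^{-1})c_1^{-1}h .
\]
As $mum^{-1}\equiv1$, this element lies in $E$ and represents $[h]$. Hence
$o\sim[h]$. Both points lie in $M_\infty$, so Lemma~\ref{lem:restore} gives
$g'\in H(K)$, $\mu'\in Y_k(H)$ and $r'>0$ with $[g']=o$ and
$[h]=[\mu'(t^{r'})g']$. Since $G(O)\cap H(K)=H(O)$, we get $h\in H^+$.

Now let $h\in U(K)$ and write $h=h_1\mu(t^r)h_2$ with $h_i\in H(O)$ and
$\mu\in Y_k(H)$. The image of $\mu(t^r)$ in $H/U$ is an $O$-point, so $\mu$
maps into $U$ and is trivial. Thus $U(K)=U(O)$. Hence $U$ has no subgroup
isomorphic to $\GG_a$, and as $U$ is split, $U=1$.
\end{proof}

\section{Examples}
\label{sec:ex}

Let $H$ be a linear algebraic $k$-group with $U=R_{us}(H)\ne1$, and let
$u\colon\GG_a\to U$ be an isomorphism onto a $k$-subgroup $A$. The homogeneous
space $U/A$ of the unipotent group $U$ is affine. So $H/A\to H/U$ is an affine
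morphism, and $H/A$ is affine. The $\GG_a$-torsor $H\to H/A$ is therefore
trivial. This means that some $f\in k[H]$ satisfies
\begin{equation}
\label{eq:f}
u(s)\cdot f=f+s\mathbf 1,
\end{equation}
where $H$ acts by right translation and $\mathbf 1$ is the constant function.
Let $W\subseteq k[H]$ be a finite-dimensional submodule containing $f$ and
$\mathbf 1$.

\begin{ex}
\label{ex:arc}
Let $G=H\times\GG_m$ act on $V=W\oplus k$, with $H$ acting trivially on $k$ and
$\GG_m$ acting by scalars on $V$. Put $v=(f,1)$ and $w=(\mathbf 1,0)$. The
stabilizer of $w$ is $H$. We have
\[
(u(t^{-1}),t)\cdot v=(tf+\mathbf 1,t)\equiv w,
\]
so $w$ is a degeneration of $v$. If $\limm\lambda v\in G(k)w=k^*w$, then
$\lambda$ fixes $w$ and so is a cocharacter of $H$. But then $\lambda$ leaves
the last coordinate of $v$ equal to $1$, a contradiction. So $G(k)w$ is not
$1$-accessible from $G(k)v$.
\end{ex}

\begin{ex}
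\label{ex:twostep}
Suppose $H$ is not balanced. Then some $\mu\in Y_k(H)$ has a positive weight on
the Lie algebra of $U$. The subgroup of $U$ contracted by $\mu$ is smooth,
connected and non-trivial \cite[Prop.~2.1.8]{CGP}. Passing to derived
subgroups, and in characteristic $p>0$ to $p$th powers, we obtain a non-trivial
smooth connected commutative $\mu$-stable subgroup, killed by $p$ if $p>0$.
This is a vector group with linear action of $\mu$, by
\cite[Thm.~B.4.3]{CGP} or, in characteristic $0$, by the exponential map. So we
can choose $A$ such that $\mu(a)u(s)\mu(a)^{-1}=u(a^ms)$ with $m>0$. Comparing
weights shows that \eqref{eq:f} still holds when $f$ is replaced by its
component of weight $-m$. So we may assume $\mu(a)\cdot f=a^{-m}f$.

In Example~\ref{ex:arc}, as $a\to0$ we now have
\[
(\mu(a),a^m)\cdot v=(f,a^m)\to(f,0),\qquad
\mu(a)^{-1}u(1)\cdot(f,0)=(a^mf+\mathbf 1,0)\to w .
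\]
Thus $G(k)w$ is $2$-accessible, but not $1$-accessible, from $G(k)v$.

Finally, let $H$ itself act on $W$. For each $s\in k$ we have
$\limm{-\mu}u(s)f=s\mathbf 1$. These are distinct $H$-fixed points in
$\ccc{H(k)f}$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Lemma~\ref{lem:transport} to the two actions in
Example~\ref{ex:twostep} for (i) and (ii), and to Example~\ref{ex:arc} for
(iii).
\end{proof}

\end{document}
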